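\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Unfair}{\textsc{Unfair-IS-Cycle}}
\newcommand{\ConHalv}{\textsc{Consensus-Halving}}
\newcommand{\Ham}{\textsc{Discrete-Ham-Sandwich}}
\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf On Finding Constrained Independent Sets in Cycles Greedily}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Unfair Independent Set in Cycle problem, one receives at most $n-2k+1$ sets of vertices of an $n$-cycle, each of size at least two, and seeks an independent set of size $k$ that contains at most half of each of them. Haviv (ICALP 2023) proved that the problem is $\PPA$-complete, yet solvable in polynomial time when $n \geq c \cdot k$ for an absolute constant $c$. His algorithm derandomizes a probabilistic construction and works for $c=68$.

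We give a short, self-contained proof of the algorithmic theorem, with $c=32$. It distributes the vertices greedily among six classes and counts the pairs that land in a common class. We also shorten the route to $\PPA$-completeness, replacing two chains of reductions by one direct reduction each.
\end{abstract}

\section{Introduction}

Arrange the elements of $[n]=\{1,\ldots,n\}$ along a cycle in their natural order, and call a set {\em stable} if no two of its elements are neighbors. Lov\'asz~\cite{Lovasz} showed that for $n \geq 2k$, covering all $k$-subsets of $[n]$ requires $n-2k+2$ intersecting families, and Schrijver~\cite{Schrijver} showed that as many are required for the stable $k$-subsets alone. The sets that contain a strict majority of a fixed set form an intersecting family. Consequently, for any $n-2k+1$ subsets of $[n]$, some stable $k$-set contains at most half of each. This way of applying Schrijver's theorem goes back to Aharoni et al.~\cite{Aharoni}.

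The argument is topological and does not say how to find the set efficiently. Haviv~\cite{Haviv23} introduced the corresponding search problem, $\Unfair$ (see Definition~\ref{def:unfair}). He proved that it is complete for Papadimitriou's class $\PPA$~\cite{Papa}, and that it becomes tractable once $n/k$ exceeds an absolute constant. He further showed that the case $n=3k$ is at least as hard as the Cycle plus Triangles problem, and asked how small the constant can be.

The algorithm of~\cite{Haviv23}, inspired by an argument of Kiselev and Kupavskii~\cite{KK}, samples a random set and deletes elements until the constraints hold. The deletions caused by an input set $V$ are bounded by the number of sampled subsets of $V$ of size $\lfloor |V|/2 \rfloor+1$. The expectation of this number is estimated, its conditional expectations under partial choices of the sample are computed, and these are used to derandomize the algorithm. We know of no other earlier proof.

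\subsection{Our Contribution}

Our main purpose is a simpler proof of the algorithmic theorem~\cite[Theorem~1.5]{Haviv23}. We obtain it in the following form, with the constant $68$ of the original proof replaced by $32$.

\begin{theorem}\label{thm:alg}
A deterministic polynomial-time algorithm solves all instances of $\Unfair$ with $n \geq 32k$.
\end{theorem}

The point of the proof is that it suffices to count {\em pairs}, however large the input sets are. We give each pair inside an input set $V$ the weight $1/\lfloor |V|/2 \rfloor$ and split $[n]$ into six classes by the greedy rule of Sahni and Gonzalez~\cite{SG} for weighted cuts. One elementary inequality then shows that deleting at most $2/3$ of an element per input set, on average, destroys all majorities. The deletion step is as in~\cite{Haviv23}; the weights and the inequality are the new ingredients. The proof has no probabilistic stage and no derandomization stage, and it invokes no result from the literature.

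As a complement, we reprove the completeness theorem~\cite[Theorem~1.4]{Haviv23}.

\begin{theorem}[\cite{Haviv23}]\label{thm:ppa}
$\Unfair$ is complete for $\PPA$.
\end{theorem}

The proof in~\cite{Haviv23} is short, but it extends two chains of reductions from~\cite{Haviv21}. Hardness passes from Consensus Halving through a fair splitting problem on paths and the Fair Independent Set in Cycle problem. Membership passes through the Schrijver problem to the Octahedral Tucker problem. We use one reduction in each direction, taking as given the $\PPA$-completeness of two standard problems~\cite{FG19}. The saving here lies in the omitted intermediate problems, and the constructions themselves are borrowed. For hardness, we use the discretization of~\cite{FG18} and the interleaved auxiliary vertices of~\cite{Haviv21}. For membership, we use Gale's points~\cite{Gale}, as B\'ar\'any~\cite{Barany} and Schrijver~\cite{Schrijver} did.

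The results of~\cite{Haviv23} on the generalized Schrijver problem and on unstable sets are not treated here.

\subsection{Outline}

Section~\ref{sec:prelim} defines the computational problems. Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg} and Theorem~\ref{thm:ppa} in Section~\ref{sec:hard}. The two proofs are independent.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Unfair Independent Set in Cycle Problem~\cite{Haviv23}]\label{def:unfair}
An instance of $\Unfair$ specifies positive integers $n,k$ with $n \geq 2k$, and $\ell \leq n-2k+1$ sets $V_1,\ldots,V_\ell \subseteq [n]$, each of size at least $2$. A solution is a stable set $S \subseteq [n]$ of size $k$ such that $|S \cap V_i| \leq |V_i|/2$ for every $i \in [\ell]$.
\end{definition}

\noindent
As in~\cite{Haviv23}, running times for this problem are measured in terms of $n$.

The rest of this section is needed only for Theorem~\ref{thm:ppa}. Of the class $\PPA$, we use its closure under polynomial-time reductions and the completeness of the next two problems.

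\begin{definition}[Consensus Halving Problem]
An instance of $\eps$-$\ConHalv$ specifies $m$ probability measures $\mu_1,\ldots,\mu_m$ on an interval $I$, whose densities are explicitly given rational step functions. A solution divides $I$ by at most $m$ cuts and gives each piece a sign, so that the union $I^+$ of the positive pieces satisfies $|\mu_i(I^+)-1/2| \leq \eps/2$ for every $i \in [m]$.
\end{definition}

\begin{definition}[Discrete Ham Sandwich Problem]
An instance of $\Ham$ specifies $D$ finite subsets of $\mathbb{Z}^D$, with coordinates written in binary. A solution is a hyperplane such that each of its two open sides contains at most half of every given set.
\end{definition}

\begin{theorem}[Filos-Ratsikas and Goldberg~\cite{FG19}]\label{thm:FG}
$\Ham$ is $\PPA$-complete, and so is $\eps$-$\ConHalv$ for some inverse-polynomial $\eps \in (0,1)$.
\end{theorem}

\section{The Unfair Independent Set in Cycle Problem}

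\subsection{Algorithm}\label{sec:alg}

The following inequality says that a class with a majority forces many pairs to share a class.

\begin{lemma}\label{lemma:pairs}
Split a set of size $r \geq 2$ into six classes of sizes $s_1 \geq \cdots \geq s_6 \geq 0$. Let $p=\sum_{a=1}^6 \binom{s_a}{2}$ count the pairs that share a class, and put $h=\lfloor r/2 \rfloor$ and $e=\max(0,s_1-h)$. Then
\[ \frac{p}{h} \geq \frac{r}{6}-1+\frac{3e}{2}. \]
\end{lemma}

\begin{proof}
If $e=0$, the Cauchy--Schwarz inequality gives $2p+r=\sum_a s_a^2 \geq r^2/6$, so $p/h \geq 2p/r \geq r/6-1$.

If $e>0$, count only the pairs in the largest class:
\[ 2p \geq (h+e)(h+e-1) = h(h-1+3e)-e(h+1-e). \]
By the AM--GM inequality and $h \geq 1$, we have $e(h+1-e) \leq (h+1)^2/4 \leq h(h+2)/3$. Hence
\[ \frac{p}{h} \geq \frac{h-1+3e}{2}-\frac{h+2}{6} = \frac{2h+1}{6}-1+\frac{3e}{2}, \]
and the claim follows from $2h+1 \geq r$.
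\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Given an instance with $n \geq 32k$, put $r_i=|V_i|$ and $h_i=\lfloor r_i/2 \rfloor \geq 1$, and proceed as follows.
\begin{enumerate}
\item\label{step:greedy} Start with six empty classes. For $j=1,\ldots,n$, add $j$ to a class $C$ that minimizes the current {\em cost}
\[ \sum_{i:\, j \in V_i} \frac{|C \cap V_i|}{h_i}. \]
\item\label{step:delete} For $i=1,\ldots,\ell$, if a class contains more than $h_i$ elements of $V_i$ (at most one class can), delete elements of $V_i$ from it until $h_i$ remain.
\item\label{step:output} Take $2k$ elements $a_1<\cdots<a_{2k}$ of a largest class, and return $\{a_2,a_4,\ldots,a_{2k}\}$.
\end{enumerate}
The running time is polynomial, since each cost is a sum of at most $n$ fractions with numerators and denominators at most $n$. The returned set meets the constraints by Step~\ref{step:delete}. It is stable because it contains neither the element $1$ nor two consecutive integers. It remains to show that Step~\ref{step:output} has $2k$ elements to take.

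Let $p_i$ and $e_i$ be the quantities of Lemma~\ref{lemma:pairs} for the partition of $V_i$ produced by Step~\ref{step:greedy}. A pair $j'<j$ in $V_i$ contributes $1/h_i$ to exactly one of the six costs offered to $j$. It contributes to the chosen cost precisely when $j$ joins the class of $j'$. Each chosen cost is at most the average of the six offered, so summing over $j$ gives
\[ \sum_{i=1}^{\ell} \frac{p_i}{h_i} \leq \frac16 \sum_{i=1}^{\ell} \frac{1}{h_i}\binom{r_i}{2} \leq \sum_{i=1}^{\ell} \frac{r_i}{6}, \]
where we used $r_i-1 \leq 2h_i$. Comparing with Lemma~\ref{lemma:pairs}, we get $\sum_i e_i \leq 2\ell/3$. Since the classes only shrink in Step~\ref{step:delete}, at most $e_i$ elements are deleted on account of $V_i$. The number of surviving elements is therefore at least
\[ n-\frac{2\ell}{3} \geq \frac{n+4k-2}{3} > 12k-1, \]
and one of the six classes retains at least $2k$ of them.
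\end{proof}

\subsection{Hardness and Membership}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:ppa}]
By Theorem~\ref{thm:FG}, it is enough to reduce $\Unfair$ to $\Ham$, and $\eps$-$\ConHalv$ to $\Unfair$.

\medskip\noindent{\em Membership.}
Put $d=n-2k$. By adding copies of $[n]$ to the input, assume that $\ell=d+1$. For $j \in [n]$, let $y_j=(-1)^j \cdot (1,j,\ldots,j^d) \in \mathbb{Z}^{d+1}$. The reduction outputs the $d$ sets $\{y_j \mid j \in V_i\}$ with $i \in [d]$, together with the set $\{0\}$.

The last set forces any solution to pass through the origin. The side on which $y_j$ lies is thus given by the sign of $(-1)^j f(j)$, for a nonzero polynomial $f$ of degree at most $d$. List these signs in order, omitting the $z$ elements of $[n]$ at which $f$ vanishes. Suppose that two successive entries, at $a<b$, are equal. Then the number of roots of $f$ in $(a,b)$, counted with multiplicity, has the parity of $b-a$. It therefore exceeds the number $b-a-1$ of omitted elements in that interval. Hence, if $u$ pairs of successive entries are equal, then $z+u \leq d$, and the list has $n-z-u \geq 2k$ maximal runs of equal signs.

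Choose an element of $[n]$ from each of the first $2k$ runs. The positive and negative ones form two $k$-sets that alternate around the cycle, so both are stable. The points of each set lie in one open side of the hyperplane, so both sets satisfy the first $d$ constraints. As the sets are disjoint, one of them also contains at most half of $V_{d+1}$, and we return it.

\medskip\noindent{\em Hardness.}
Given $\mu_1,\ldots,\mu_m$, put $M=\lceil 5m/\eps \rceil$ and $N=mM$. For each $i$, divide $I$ into $M$ consecutive closed intervals of $\mu_i$-measure $1/M$, called the cells of $\mu_i$, and mark their left endpoints. List all marks, with repetitions, as $x_1 \leq \cdots \leq x_N$, each belonging to one measure. Choose $n \in \{2N,2N+1\}$ of the same parity as $m$, and put $k=(n-m)/2$. For $i \in [m]$, let $V_i$ consist of the integers $2t$ for which the $t$th mark belongs to $\mu_i$. Let $V_{m+1}$ consist of the odd elements of $[n]$. Since $m+1=n-2k+1$, this is a valid instance, and it is computable in polynomial time.

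Let $S$ be a solution. The sets $V_i$ partition $[n]$, so the nonnegative numbers $|V_i|/2-|S \cap V_i|$ sum to $n/2-k=m/2$. In particular,
\begin{equation}\label{eq:balance}
\left| \frac{|S \cap V_i|}{M}-\frac12 \right| \leq \frac{m}{2M} \qquad \mbox{for all } i \in [m].
\end{equation}
Call the $t$th mark positive if $2t \in S$ and negative otherwise. Whenever marks $t$ and $t+1$ differ in sign, cut $I$ at $x_t$. Give the successive pieces, which may have length zero, the signs of the successive runs of marks.

For every such $t$, exactly one of $2t$ and $2t+2$ is in $S$. Thus $2t+1 \notin S$, and one of the two cycle edges at $2t+1$ is disjoint from $S$. These edges are distinct for distinct $t$. A stable $k$-set is disjoint from exactly $n-2k=m$ edges, so there are at most $m$ cuts. At most $2m$ cells of $\mu_i$ contain a cut, and every other cell lies in a piece that has the sign of its mark. Hence $\mu_i(I^+)$ is within $2m/M$ of $|S \cap V_i|/M$. By~\eqref{eq:balance}, we conclude that $|\mu_i(I^+)-1/2| \leq 5m/(2M) \leq \eps/2$.
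\end{proof}

\end{document}
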